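\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[A Short Existence Proof in the Non-Compact Setting]{Causal Variational Principles in the
$\sigma$-Locally Compact Setting: A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\F}{{\mathscr{F}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Finster and Langer on the existence of minimizers of causal
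variational principles on second-countable, locally compact Hausdorff spaces. The rescaled minimizers on
compact subsets satisfy a quadratic inequality for all variations, including those which change the volume.
This inequality passes directly to the vague limit. Lagrangians of compact range and Lagrangians decaying in
entropy are treated together, and variations of finite volume are handled by dominated convergence.
We also show by a counterexample that the definition of decay in entropy needs a small correction,
which is used implicitly in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The theory of causal fermion systems models spacetime as the support of a measure which minimizes an action
(see the textbook~\cite{intro}). {\em Causal variational principles} are the abstract form of this
minimization problem. Given a space~$\F$ and a {\em Lagrangian}~$\L : \F \times \F \to [0,\infty)$,
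one looks for measures of prescribed total volume which minimize
\begin{equation} \label{action}
\Sact(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \:.
\end{equation}
If the total volume is infinite, one compares~$\rho$ with the measures obtained by redistributing a finite
amount of volume. Our purpose is to give a short and self-contained existence proof in this situation.

Minimizers of finite total volume were constructed by Finster~\cite{continuum}. Finster and Kleiner~\cite{jet}
formulated the problem for infinite volume and derived its Euler-Lagrange (EL) equations.
The existence theorem is due to Finster and Langer~\cite{FL}. They exhaust~$\F$ by compact sets and take a
vague limit~$\rho$ of rescaled minimizers~$\rho_n$ on these sets. For a continuous Lagrangian which has
{\em compact range} or {\em decays in entropy}, their theorem states that~$\rho$ is non-zero, solves the
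EL equations and is a minimizer under variations of compact support. Under two boundedness assumptions it is
also a minimizer under variations of finite volume
(see~\cite[Theorems~4.2, 4.9, 4.10, 5.5, 5.8, 5.9 and Appendix~A]{FL}).
Langer~\cite{langer} extended the method to spaces which are not locally compact, and there is an
introductory account of the non-compact setting in~\cite[Section~12.8]{intro}.
Recent work such as~\cite{iso} continues to rely on~\cite{FL} for the existence theory.

Much of the length of the proof in~\cite{FL} is caused by the volume constraint. A competitor for~$\rho$ must be
turned into a competitor for~$\rho_n$ of exactly the right volume. This is achieved with sets whose boundaries
are null sets, correction factors for the volume and a series of error estimates.
We avoid all of this by observing that~$\rho_n$ minimizes
\begin{equation} \label{gauss}
\G(\mu) := \Sact(\mu) - 2\mu(\F)
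\end{equation}
among {\em all} measures on the given compact set (Lemma~\ref{lemcompact}). Competitors can then be glued
to~$\rho_n$ with an arbitrary cutoff function, and they can be truncated at will. The only other ingredient is
the locally uniform convergence of the functions~$\int \L(\cdot,y)\, d\rho_n(y)$ (Lemma~\ref{lemuniform}).
It is proved once for both classes of Lagrangians, and it immediately gives the EL equations and~$\rho \neq 0$.
In particular, we need no approximation of supports, no further diagonal sequences and no separate proof of
non-triviality. The resulting Theorem~\ref{thmmain} has a somewhat stronger conclusion than the original,
because it also covers variations which change the volume.

The ideas which we combine have the following sources. The exhaustion, the rescaling, the local volume
bound~\eqref{volume} and the summation over shells in Lemma~\ref{lemuniform} are taken from~\cite{FL}.
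The functional~\eqref{gauss} goes back to Gauss, and its relation to the normalized problem is classical in
potential theory (see~\cite{fuglede}). For causal variational principles on compact spaces it was studied
by Finster and Grotz~\cite{grotz} as the {\em inner variational principle}.
Replacing a constraint by a chemical potential in order to construct ground states of infinite systems is
familiar from statistical mechanics (see~\cite{BRS, suto, lewin-nam}). Our contribution is to apply this
principle to the measures of~\cite{FL}. No result of these papers is used without proof.

One point concerning the hypotheses must be made explicit. For Lagrangians of compact range we prove
the theorem exactly as stated in~\cite{FL}. For Lagrangians decaying in entropy, the statement is false
if~\cite[Definition~5.1]{FL} is taken literally. That definition bounds~$\L$ from below between the center of a
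ball and its other points, whereas the proof in~\cite{FL} uses the bound between any two points of the ball.
We adopt the latter condition. On closed subsets of finite-dimensional normed spaces, and on many other spaces,
our theorem also covers the literal definition (see Remark~\ref{rementropy}).

Section~\ref{secprelim} contains the definitions (\S\ref{secdef}) and elementary facts on vague convergence
(\S\ref{secvague}). In Section~\ref{secconstruct} we solve the problem on compact subsets (\S\ref{seccompact})
and define the limit measure (\S\ref{secglobal}). Section~\ref{secmain} is devoted to the main theorem. We prove
the EL equations (\S\ref{secEL}), followed by the minimality under variations of compact support
(\S\ref{seccs}) and of finite volume (\S\ref{secfv}). The counterexample, which is not needed for the proof,
is given in Appendix~\ref{appexample}.

\section{Mathematical Preliminaries} \label{secprelim}
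\subsection{Basic Definitions} \label{secdef}
Throughout, $\F$ is a non-empty, second-countable, locally compact Hausdorff space, and
$\L : \F \times \F \to [0,\infty)$ is continuous and symmetric with
\[ \L(x,x) > 0 \qquad \text{for all } x \in \F \:. \]
A {\em measure} is a positive Borel measure on~$\F$ which is finite on compact sets. Such a measure is
automatically regular~\cite[Theorem~29.12]{bauer}. It is {\em normalized} if its total volume is one.
{\em Signed measures} always have finite total variation. A {\em cutoff function} is a continuous
function~$\eta : \F \to [0,1]$ of compact support; for every compact set there is one which equals one on this set.
We write
\[ \L\mu(x) := \int_\F \L(x,y)\: d\mu(y) \:, \]
and we use the notations~$\L\mu$ and~$\Sact(\mu)$ also for signed measures, provided that the integrals
converge absolutely.

\begin{Def} \label{defmin}
A measure~$\tilde\rho$ is a {\bf variation of finite volume} of a measure~$\rho$ if the two measures agree
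outside a Borel set~$B$ with~$\tilde\rho(B) = \rho(B) < \infty$. Thus~$\tilde\rho = \rho + \nu$ for a signed
measure~$\nu$ with~$\nu(\F)=0$. If~$\supp \nu$ is compact, we speak of a {\bf variation of compact support}.
We call~$\rho$ a {\bf minimizer} under either class of variations if, for every variation in the class,
\begin{equation} \label{difference}
\big( \Sact(\tilde\rho) - \Sact(\rho) \big) := 2 \int_\F \L\rho \: d\nu + \Sact(\nu)
\end{equation}
converges absolutely and is non-negative.
\end{Def}
\noindent By the symmetry of~$\L$ and Fubini's theorem, \eqref{difference} agrees with~\cite[eq.~(2.4)]{FL}.

\begin{Def} \label{defrange}
We say that~$\L$ has {\bf compact range} if each compact~$K \subset \F$ admits a compact~$K' \subset \F$
such that~$\L$ vanishes on~$K \times (\F \setminus K')$.
\end{Def}

For the second class of Lagrangians, suppose that the topology of~$\F$ is induced by an unbounded metric~$d$
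for which closed bounded sets are compact. Let~$B_r(x)$ denote the open ball, and let~$E_x(r,\delta)$ be the
least number of balls of radius~$\delta$ which cover~$\overline{B_r(x)}$.

\begin{Def} \label{defentropy}
We say that~$\L$ {\bf decays in entropy} if there are~$\delta>0$, a compact set~$Q \subset \F$ and a
decreasing integrable function~$f : (0,\infty) \to [0,\infty)$ such that:
\begin{enumerate}[leftmargin=2.5em]
\item[\rm(a)] $c := \inf_{x \in \F} \L(x,x) > 0$.
\item[\rm(b)] $\L(y,z) \geq c/2$ for all~$x \in \F$ and all~$y,z \in B_\delta(x) \setminus Q$.
\item[\rm(c)] For all~$x \neq y$,
\[ \L(x,y) \leq \frac{f\big(d(x,y)\big)}{E_x\big(d(x,y)+2,\, \delta\big)} \:. \]
\end{enumerate}
\end{Def}

\begin{Remark} \label{rementropy}
In~\cite[Definition~5.1]{FL}, the denominator in~(c) carries a factor~$1+2/c$, which we have absorbed into~$f$.
The real difference is that there, in place of~(b), the number~$\delta>0$ is chosen maximal with the property
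\begin{enumerate}[leftmargin=2.5em]
\item[(b$_0$)] $\L(x,y) \geq c/2$ for all~$x \notin Q$ and all~$y \in B_\delta(x)$.
\end{enumerate}
Directly after that definition, the volumes of the balls~$B_\delta(x)$ are bounded by means
of~\cite[eq.~(4.4)]{FL}, an estimate which requires a lower bound on all {\em pairs} of points, as in~(b).
Appendix~\ref{appexample} shows that~(b$_0$) is not sufficient in general. Our proof, too, uses~(b) only in order
to bound the volumes of these balls.

Note that~(b$_0$) implies~(b) with~$\delta/2$ in place of~$\delta$. If every ball of radius~$\delta$ can be
covered by a fixed number~$M$ of balls of radius~$\delta/2$, then~$E_x(r,\delta/2) \leq M E_x(r,\delta)$,
so that~(c) also holds with~$\delta/2$ and~$Mf$. On such spaces, every Lagrangian satisfying the literal
definition in~\cite{FL} therefore satisfies Definition~\ref{defentropy}. They include all closed subsets of
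finite-dimensional normed spaces.
\end{Remark}

\subsection{Vague Convergence} \label{secvague}
Recall that~$\mu_n \to \mu$ {\em vaguely} if~$\int u\, d\mu_n \to \int u\, d\mu$ for all~$u \in C_c(\F)$.
We use the standard selection theorem: {\em a sequence of measures which is bounded on every compact set has a
subsequence converging vaguely to a measure} (see~\cite[\S31]{bauer}).

\begin{Lemma} \label{lemvague}
Let~$\nu_n, \nu$ be signed measures of uniformly bounded total variation, supported in a common compact set,
with~$\nu_n \to \nu$ vaguely. If continuous functions~$u_n$ converge locally uniformly to~$u$, then
\begin{equation} \label{pairing}
\int_\F u_n\: d\nu_n \to \int_\F u\: d\nu \:.
\end{equation}
Moreover, the functions~$\L\nu_n$ are continuous and converge locally uniformly to~$\L\nu$,
and~$\Sact(\nu_n) \to \Sact(\nu)$.
\end{Lemma}
\begin{proof}
We have~$\int (u_n-u)\, d\nu_n \to 0$ by uniform convergence on the common compact set,
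and~$\int u\, d\nu_n \to \int u\, d\nu$ after multiplying~$u$ by a cutoff function. This gives~\eqref{pairing},
and in particular~$\L\nu_n \to \L\nu$ pointwise. As~$\L$ is uniformly continuous on compact sets, the
functions~$\L\nu_n$ are equicontinuous, so the convergence is locally uniform.
For the last claim take~$u_n = \L\nu_n$ in~\eqref{pairing}.
\end{proof}

\section{Construction of the Measure} \label{secconstruct}
\subsection{Minimizers on Compact Subsets} \label{seccompact}
Let~$K \subset \F$ be compact and non-empty. By the selection theorem and Lemma~\ref{lemvague}, the action attains
its minimum~$s$ over the normalized measures supported in~$K$. Let~$\sigma$ be any minimizer.
Then~$s>0$, because~$\L$ is positive near~$(x,x)$ for~$x \in \supp \sigma$. We set
\[ \rho_K := \sigma/s \qquad \text{and} \qquad \ell_K := \L\rho_K - 1 \:. \]

\begin{Lemma} \label{lemcompact}
For every signed measure~$\nu$ supported in~$K$ with~$\rho_K + \nu \geq 0$,
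\begin{equation} \label{ineqK}
2 \int_\F \ell_K\: d\nu + \Sact(\nu) \geq 0 \:.
\end{equation}
Moreover,
\begin{equation} \label{ELK}
\ell_K \geq 0 \text{ on } K \qquad \text{and} \qquad \ell_K = 0 \text{ on } \supp \rho_K \:,
\end{equation}
and for every Borel set~$A \subset \F$ and every~$a>0$,
\begin{equation} \label{volume}
\L \geq a \text{ on } A \times A \qquad \Longrightarrow \qquad \rho_K(A) \leq 1/a \:.
\end{equation}
\end{Lemma}
\begin{proof}
If~$\mu$ is a measure supported in~$K$ of any total volume~$t \geq 0$, then
\begin{equation} \label{scaling}
\G(\mu) = \Sact(\mu) - 2t \geq s t^2 - 2t \geq -1/s = \G(\rho_K) \:.
\end{equation}
This proves~\eqref{ineqK}, whose left side equals~$\G(\rho_K+\nu) - \G(\rho_K)$.

Taking~$\nu = t\delta_x$ with~$x \in K$, dividing by~$t$ and letting~$t \searrow 0$, we get~$\ell_K(x) \geq 0$.
Since~$\ell_K$ is continuous and~$\int \ell_K\, d\rho_K = \Sact(\rho_K) - \rho_K(\F) = 0$, we obtain~\eqref{ELK}.

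Finally, either~$\rho_K(A)=0$, or~$A$ contains a point~$x \in \supp \rho_K$, in which
case~$1 = \L\rho_K(x) \geq a\, \rho_K(A)$.
\end{proof}

\subsection{The Global Borel Measure} \label{secglobal}
Choose non-empty compact sets~$K_n$ with union~$\F$, each lying in the interior of the next.
Every compact set is then contained in~$K_n$ for large~$n$. Put~$\rho_n := \rho_{K_n}$ and~$\ell_n := \ell_{K_n}$.
Each~$x \in \F$ has an open neighborhood~$A$ with~$\L \geq \L(x,x)/2$ on~$A \times A$, and finitely many of these
cover a given compact set. Hence~\eqref{volume} yields
\begin{equation} \label{localbound}
\sup_n \rho_n(K) < \infty \qquad \text{for every compact } K \subset \F \:.
\end{equation}
After passing to a subsequence, there is thus a measure~$\rho$ with
\begin{equation} \label{limit}
\rho_n \to \rho \quad \text{vaguely} \:.
\end{equation}
By~\eqref{ELK}, the~$\rho_n$ are the rescaled minimizers of~\cite[\S4.1]{FL}, so that~$\rho$ is the measure
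constructed there. We set~$\ell := \L\rho - 1$. Note that Lemma~\ref{lemvague} applies
to~$\eta\rho_n \to \eta\rho$ for every cutoff function~$\eta$.

\section{Minimizers for Lagrangians of Compact Range or Decaying in Entropy} \label{secmain}
This section contains the proof of our main result.

\begin{Thm} \label{thmmain}
Suppose that~$\L$ has compact range or decays in entropy. Then every measure~$\rho$ obtained as
in~\eqref{limit} has the following properties:
\begin{enumerate}[leftmargin=2.5em]
\item[\rm(1)] It is non-zero, the function~$\ell$ is finite and continuous, and the EL equations hold:
\begin{equation} \label{EL}
\ell|_{\supp \rho} \equiv \inf_\F \ell = 0 \:.
\end{equation}
\item[\rm(2)] It is a minimizer under variations of compact support.
\item[\rm(3)] If~$\L$ is bounded and~$\sup_\F \L\rho < \infty$, it is a minimizer under variations of
finite volume.
\end{enumerate}
More generally, every signed measure~$\nu$ with~$\rho + \nu \geq 0$
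and~$\int \ell\, d|\nu| + \Sact(|\nu|) < \infty$ satisfies
\begin{equation} \label{ineq}
2 \int_\F \ell\: d\nu + \Sact(\nu) \geq 0 \:.
\end{equation}
\end{Thm}
\noindent If~$\nu(\F)=0$, the left side of~\eqref{ineq} is the difference of the actions~\eqref{difference}.

\subsection{The Euler-Lagrange Equations} \label{secEL}
The assumption on the range or decay of~$\L$ enters only through the next lemma.

\begin{Lemma} \label{lemuniform}
The function~$\ell$ is finite, and~$\ell_n \to \ell$ locally uniformly.
\end{Lemma}
\begin{proof}
Fix a compact set~$K$ and~$\varepsilon>0$. We claim that there is a compact set~$K'$ with
\begin{equation} \label{tail}
\int_{\F \setminus K'} \L(x,y)\: d\rho_n(y) \leq \varepsilon \qquad \text{for all } x \in K \text{ and } n \in \N \:.
\end{equation}
For compact range this holds by definition. If~$\L$ decays in entropy, then by~(b), \eqref{volume}
and~\eqref{localbound}, every ball of radius~$\delta$ has $\rho_n$-volume at
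most~$C := 2/c + \sup_m \rho_m(Q) < \infty$. For an integer~$k \geq 1$, the shell~$\{y : k \leq d(x,y) < k+1\}$ is covered
by~$E_x(k+2,\delta)$ such balls. On this shell, (c) gives~$\L(x,\cdot) \leq f(k)/E_x(k+2,\delta)$, because~$f$
decreases and~$E_x(\cdot,\delta)$ increases. The shell therefore contributes at most~$C f(k)$ to~$\L\rho_n(x)$.
As~$f$ is decreasing and integrable, there is an~$N \geq 1$ with~$C \sum_{k \geq N} f(k) \leq \varepsilon$.
Then~$K' := \{y : d(y,K) \leq N\}$ satisfies~\eqref{tail}.

Now let~$\eta$ be a cutoff function equal to one on~$K'$, and split
\[ \L\rho_n = \L(\eta\rho_n) + \L\big((1-\eta)\rho_n\big) \:, \qquad
\L\rho = \L(\eta\rho) + \L\big((1-\eta)\rho\big) \:. \]
By Lemma~\ref{lemvague}, $\L(\eta\rho_n) \to \L(\eta\rho)$ uniformly on~$K$.
By~\eqref{tail}, $0 \leq \L((1-\eta)\rho_n) \leq \varepsilon$ on~$K$. The same bounds hold for the vague
limit~$\rho$, because~$(1-\eta)\,\L(x,\cdot)$ is an increasing limit of non-negative functions in~$C_c(\F)$.
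Thus~$\ell$ is finite on~$K$ and~$\limsup_n \sup_K |\ell_n - \ell| \leq \varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}\,{\rm(1)}]
By Lemma~\ref{lemuniform} and~\eqref{ELK}, the function~$\ell$ is continuous and non-negative.
In particular~$\L\rho \geq 1$, so that~$\rho \neq 0$. For every cutoff function~$\eta$,
\eqref{pairing} and~\eqref{ELK} give
\[ \int_\F \ell\, \eta\: d\rho = \lim_{n \to \infty} \int_\F \ell_n\, \eta\: d\rho_n = 0 \:. \]
Hence~$\ell$ vanishes on~$\supp \rho$.
\end{proof}

\subsection{Minimality under Variations of Compact Support} \label{seccs}
\begin{proof}[Proof of Theorem~\ref{thmmain}\,{\rm(2)}]
Let~$\nu$ be any compactly supported signed measure with~$\rho+\nu \geq 0$; we do not assume that~$\nu(\F)=0$.
The integrals in~\eqref{difference} and~\eqref{ineq} converge absolutely, since~$\ell$ and~$\L$ are continuous.
Choose a cutoff function~$\eta$ equal to one on~$\supp \nu$ and set
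\[ \nu_n := \nu + \eta\rho - \eta\rho_n \:. \]
These signed measures are supported in~$\supp \eta$, have uniformly bounded total variation and converge
vaguely to~$\nu$. Furthermore,
\[ \rho_n + \nu_n = \eta\,(\rho+\nu) + (1-\eta)\,\rho_n \geq 0 \:. \]
As soon as~$\supp \eta \subset K_n$, the inequality~\eqref{ineqK} therefore gives
\[ 2 \int_\F \ell_n\: d\nu_n + \Sact(\nu_n) \geq 0 \:. \]
Letting~$n \to \infty$ with the help of Lemmas~\ref{lemvague} and~\ref{lemuniform}, we obtain~\eqref{ineq}.
The case~$\nu(\F)=0$ is assertion~(2).
\end{proof}

\subsection{Minimality under Variations of Finite Volume} \label{secfv}
\begin{proof}[End of the proof of Theorem~\ref{thmmain}]
Let~$\nu$ be a signed measure with~$\rho+\nu \geq 0$ and~$\int \ell\, d|\nu| + \Sact(|\nu|) < \infty$.
Its restriction to~$K_m$ has compact support, and
\[ \rho + \nu|_{K_m} = (\rho+\nu)|_{K_m} + \rho|_{\F \setminus K_m} \geq 0 \:. \]
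By~\S\ref{seccs}, the inequality~\eqref{ineq} holds for~$\nu|_{K_m}$. Letting~$m \to \infty$, dominated convergence
gives~\eqref{ineq} for~$\nu$. If~$\L$ and~$\L\rho$ are bounded, the integrability condition holds for every
signed measure, which proves~(3).
\end{proof}

\begin{Remark}
If~$\F$ is non-compact and~$\L$ is bounded, then~$\rho(\F)=\infty$. Indeed, let~$(x_j)$ be a sequence which
eventually leaves every compact set. For both classes of Lagrangians, $\L(x_j,y) \to 0$ for every~$y$.
If the total volume were finite, dominated convergence would give~$\L\rho(x_j) \to 0$, contradicting~\eqref{EL}.
\end{Remark}

\appendix
\section{Necessity of the Correction in the Entropy Condition} \label{appexample}
The following example shows that~\cite[Theorems~5.5, 5.8 and~5.9]{FL} fail if decay in entropy is defined with
condition~(b$_0$) of Remark~\ref{rementropy}.

\begin{Prp}
There are a countable discrete space~$\F$, with an unbounded metric whose bounded sets are finite, and a
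bounded Lagrangian satisfying~{\rm(a)}, {\rm(b$_0$)} with~$\delta$ maximal, and~{\rm(c)}, such that:
\begin{enumerate}[leftmargin=2.5em]
\item[\rm(1)] No measure satisfies the EL equations~\eqref{EL}.
\item[\rm(2)] For a suitable exhaustion, the measure~$\rho$ in~\eqref{limit} satisfies~$\sup_\F \L\rho < \infty$
but is not a minimizer under variations of compact support.
\end{enumerate}
\end{Prp}
\begin{proof}
Let~$\F$ be the disjoint union of finite sets~$T_0, T_1, T_2, \ldots$, where~$T_0 = \{z_0\}$ and, for~$k \geq 1$,
the set~$T_k$ consists of a center~$z_k$ and~$4^k$ leaves. We put~$\L(x,x)=1$, and for distinct points we
define~$d$ and~$\L$ symmetrically by
\[ \begin{array}{l|c|c}
\text{pair of points} & d & \L \\ \hline
\text{$z_k$ and a leaf of $T_k$} & 1/2 & 1/2 \\
\text{two leaves of $T_k$} & 1 & 0 \\
\text{a point of $T_j$ and a point of $T_k$, where $1 \leq j < k$} & k-j & 2^{-k} \\
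\text{$z_0$ and a point of $T_k$, where $k \geq 1$} & k & 0
\end{array} \]
Then~$d$ is an unbounded metric whose bounded sets are finite, and~$c=1$. We have~$\L(x,y) \geq 1/2$
if~$d(x,y)<1$, while every~$x$ has a point~$y$ at distance one with~$\L(x,y) \leq 1/4$.
Thus the maximal radius in~(b$_0$) is~$\delta=1$. Since~$B_1(z_k) = T_k$, we have~$E_x(r,1) \leq 2r+1$.
Moreover, $\L(x,y) \leq 2^{-d(x,y)}$. Hence~(c) holds, even with the factor~$1+2/c=3$ in the denominator,
for the decreasing integrable function~$f(r) = 3\,(2r+5)\,2^{-r}$.

(1) Suppose that~$\rho$ satisfies~\eqref{EL}, and let~$m_k := \rho(T_k)$. Every point has volume at most one,
because~$\L(x,x)=1$. Since~$\L\rho(z_1) \geq 1$, the support of~$\rho$ contains a point~$x \neq z_0$,
and the equation~$\L\rho(x)=1$ implies that
\begin{equation} \label{summable}
\sum_{k \geq 1} 2^{-k}\, m_k < \infty \:.
\end{equation}
For every leaf~$y$ of~$T_k$,
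\[ 1 \leq \L\rho(y) \leq \rho(\{y\}) + \frac{1}{2} + \sum_{j \geq 1} \min\big(2^{-j}, 2^{-k}\big)\, m_j \:. \]
By~\eqref{summable} and dominated convergence, the last sum tends to zero as~$k \to \infty$.
For large~$k$, every leaf of~$T_k$ thus has volume at least~$1/4$. Then~$m_k \geq 4^{k-1}$,
contradicting~\eqref{summable}.

(2) Take~$K_n := T_0 \cup \cdots \cup T_n$ and let~$n \geq 2$. The normalized counting measure on the leaves
of~$T_n$ has action~$4^{-n}$, so that~$\rho_n(\F) \geq 4^n$. By~\eqref{volume}, every point has $\rho_n$-volume at
most one, and~$K_{n-1}$ has~$n + (4^n-4)/3 \leq 4^n/2$ points. Therefore~$\rho_n(T_n) \geq 4^n/2$, which gives
\[ \L\rho_n \geq 2^{n-1} > 1 \qquad \text{on } T_1 \cup \cdots \cup T_{n-1} \:. \]
By~\eqref{ELK}, the measure~$\rho_n$ vanishes on this set, and~$\rho_n(\{z_0\}) = \L\rho_n(z_0) = 1$.
Hence~$\rho$ is the Dirac measure~$\delta_{z_0}$, and~$\L\rho \leq 1$. Its action is one, whereas
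the variation~$(\delta_{z_0} + \delta_{z_1})/2$ has action~$1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bauer}
H.~Bauer, \emph{Measure and Integration Theory}, De Gruyter Studies in Mathematics, vol.~26,
Walter de Gruyter, Berlin, 2001.

\bibitem{BRS}
J.~Bellissard, C.~Radin, and S.~Shlosman, \emph{The characterization of ground states},
arXiv:0907.5393 (2009).

\bibitem{continuum}
F.~Finster, \emph{Causal variational principles on measure spaces},
J. Reine Angew. Math. \textbf{646} (2010), 141--194.

\bibitem{iso}
F.~Finster, F.~Gmeineder, and M.~Kraus, \emph{The isoperimetric flow and synthetic scalar curvature for
causal variational principles}, arXiv:2611.14265 (2026).

\bibitem{grotz}
F.~Finster and A.~Grotz, \emph{On the initial value problem for causal variational principles},
arXiv:1303.2964 (2013).

\bibitem{intro}
F.~Finster, S.~Kindermann, and J.-H.~Treude, \emph{Causal Fermion Systems: An Introduction to Fundamental
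Structures, Methods and Applications}, arXiv:2411.06450 (2024).

\bibitem{jet}
F.~Finster and J.~Kleiner, \emph{A Hamiltonian formulation of causal variational principles},
arXiv:1612.07192 (2016).

\bibitem{FL}
F.~Finster and C.~Langer, \emph{Causal variational principles in the $\sigma$-locally compact setting:
Existence of minimizers}, arXiv:2002.04412. All references are to the version dated February/September 2020.

\bibitem{fuglede}
B.~Fuglede, \emph{On the theory of potentials in locally compact spaces},
Acta Math. \textbf{103} (1960), 139--215.

\bibitem{langer}
C.~Langer, \emph{Causal variational principles in the infinite-dimensional setting: Existence of minimizers},
arXiv:2101.06140, Adv. Calc. Var. \textbf{16} (2023), no.~2, 299--336.

\bibitem{lewin-nam}
M.~Lewin and P.~T.~Nam, \emph{Positive-density ground states of the Gross-Pitaevskii equation},
arXiv:2310.03495 (2023).

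\bibitem{suto}
A.~S\"ut\H{o}, \emph{Ground state at high density}, arXiv:1004.5260 (2010).

\end{thebibliography}

\end{document}
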